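\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of recurrence for strong-decay long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of a theorem of B\"aumler,
L\"uchtrath and M\"onch: a stationary random graph in the plane is recurrent
if it mixes polynomially, has few long edges and has finite degree intensity.
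The original proof imports a linear lower bound on chemical distances, which
is established through a hierarchy of good boxes. We replace this input by one
inequality for the probability that a path of $n$ steps covers distance $r$,
obtained by cutting a path into pieces of equally many steps and looking at
the first and the last fast piece. Ergodicity is not needed. We also reprove
the one-dimensional criterion and the application to the weight-dependent
random connection model.
\end{abstract}

\section{Introduction}

Long edges can make a percolation cluster transient even on the line or in
the plane. For independent edges with probabilities of order $|x-y|^{-s}$ and
$d\in\{1,2\}$, Berger~\cite{Berger02} located the threshold at $s=2d$. Models
with heavy-tailed vertex weights were studied in
\cite{GHMM,Baeumler,MoenchWeak,MoenchOne}. B\"aumler, L\"uchtrath and
M\"onch~\cite{BLM} then proved recurrence in the whole strong-decay regime, by
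means of a general criterion in each of the two dimensions.

The substantial case is the planar one. Its proof in \cite{BLM} combines the
Nash-Williams inequality and the multiparameter ergodic theorem with
L\"uchtrath's linear lower bound on graph distances~\cite{Lue}, and most of the
work lies in that bound. Following Berger~\cite{Berger04}, one defines good
boxes recursively, with $3^d$ shifted copies at every scale, and shows by
induction that they are likely. A second, deterministic induction bounds the
length of paths in a good box: one removes the visits to bad sub-boxes and
divides the rest according to Euclidean displacement.

In this note we prove the planar theorem directly from its hypotheses. We
divide a path according to its \emph{number of steps}. Let $p(n,r)$ be the
probability that a box of side $5r$ contains a path of at most $n$ steps whose
ends are more than $r$ apart. If a path of $mn$ steps covers more than
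$(m+12)r$, then some of its $m$ pieces of $n$ steps cover more than $r$, and
the first such piece begins far from where the last one ends. This gives
\[
  p\big(mn,(m+12)r\big)\le Cm^4\big(p(n,r)^2+r^{-\eps}\big).
\]
Iterating from $n=1$, where a path is a single edge, we find that graph balls
grow at most linearly in diameter along a sequence of radii. There is no
hierarchy of good boxes, no shifted grid and no second induction. Fatou's
lemma takes the place of the ergodic theorem, and the only result we quote for
the planar theorem is the classical characterisation of transience by flows.

Several ingredients are borrowed. We still use an induction over scales, and
its scale ratios and numerical recursion are essentially those of
\cite{Berger04}. Bounding a crossing probability by its square at a smaller
scale plus a long-edge error is Gou\'er\'e's method~\cite{Gouere}; see also
\cite{JJL}. Fast crossings of boxes are treated in this way in long-range
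first-passage percolation, see \cite{CD} and \cite[Section~1.4.2]{CDK}.
Cutting a trajectory in time to find two distant fast stretches is familiar
from random walks in dynamic random environments~\cite{BHT}. The use of
graph-distance layers as cutsets is as in \cite{BLM}. Our contribution is the
short route through Lemma~\ref{lem:recursion}.

\section{Main Results}

Throughout, $G=(V,E)$ is a random graph with $V\subset\R^d$ and unit
conductances. It is \emph{locally finite} if, almost surely, all degrees are
finite and bounded sets contain finitely many vertices. It is
\emph{stationary} if its law is invariant under translations by $\Z^d$; this
covers both continuum and lattice models. Finite components count as
recurrent. We write $|\cdot|$ for the Euclidean norm, $B(v,n)$ for the set of
vertices within graph distance $n$ of $v$, and
\[
  Q_\ell(z)=z+[-\ell/2,\ell/2)^d,\qquad Q_\ell=Q_\ell(0),\qquad
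  M(A)=\sum_{v\in V\cap A}\deg(v).
\]
Let $L(\ell,r)$ be the event that an edge longer than $r$ has both endpoints
in $Q_\ell$.

The main example is the weight-dependent random connection model (WDRCM) with
interpolation kernel. Here $V$ is a homogeneous Poisson process, or $\Z^d$, or
a Bernoulli thinning of $\Z^d$. The vertices carry independent uniform marks
$u_x\in(0,1)$. Given these, pairs $x,y$ are joined independently with
probability $\rho(g(u_x,u_y)|x-y|^d)$, where
\[
  g(s,t)=(s\wedge t)^\gamma(s\vee t)^\alpha,\quad \alpha,\gamma\ge0,
  \qquad\text{and}\qquad 0\le\rho(a)\le 1\wedge C_\rho a^{-\delta}.
\]

\paragraph{Recurrence in dimension $\boldsymbol{d=1}$.}
For $j\in\Z$, let $X_j$ count the edges $\{x,y\}$ with $x\le j<y$.

\begin{theorem}[Dimension one, \cite{BLM}]\label{thm:one}
Let $G$ be a stationary, ergodic, locally finite graph in $\R$ with
$\P(X_0<\infty)>0$. Then, almost surely, all components of $G$ are recurrent.
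\end{theorem}

\paragraph{Recurrence in dimension $\boldsymbol{d=2}$.}
We work under the mixing and long-edge conditions of \cite{Lue,BLM}. A
\emph{local event} $A$ specifies, for each side length $\ell$, an event
$A_\ell$ that depends only on the vertices, marks and edges inside $Q_\ell$.
Its translate to $Q_\ell(z)$ is denoted by $A_\ell(z)$.

\begin{assumption}[PM/PL condition]\label{ass}
The graph $G$ in $\R^2$ is stationary and locally finite, and the following
hold for some $\xi<0$ and $\mu<-2$.
\begin{enumerate}[label=(\roman*)]
\item $\mathrm{PM}_\xi$: each local event $A$ has a constant $C_A$ such that,
for all large $\ell$,
\[
  \sup_{|z|>2}\operatorname{Cov}\big(\1_{A_\ell(0)},\1_{A_\ell(\ell z)}\big)
  \le C_A\ell^{\xi}.
\]
\item $\mathrm{PL}_\mu$: there is a constant $C_L$ such that
$\P(L(\ell,r))\le C_L\ell^2r^\mu$ for all large $r$ and all $\ell\ge1$.
\item $\theta_M:=\E\big[M([0,1)^2)\big]<\infty$.
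\end{enumerate}
\end{assumption}

The following is the main theorem of \cite{BLM}, where $G$ is in addition
assumed to be ergodic.

\begin{theorem}[Dimension two]\label{thm:two}
Under Assumption~\ref{ass}, almost surely all components of $G$ are recurrent.
\end{theorem}

\begin{corollary}[Strong-decay WDRCM, \cite{BLM}]\label{cor}
Let $d\in\{1,2\}$ and
\[
  \delta>2,\qquad \gamma<1-1/\delta,\qquad \alpha+\gamma<1.
\]
Then, almost surely, all components of the WDRCM are recurrent. For $d=1$ this
remains true after joining all pairs of consecutive vertices.
\end{corollary}

\section{Proofs}

Both theorems use the following standard variant of the Nash-Williams
criterion. By a \emph{cutset for $v$} we mean the set $\partial S$ of edges
with exactly one endpoint in $S$, where $S\ni v$ is a finite set of vertices.

\begin{lemma}\label{lem:cut}
Let $v$ be a vertex of a graph with finite degrees. For $k\ge1$, let $H_k$ be
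a disjoint union of $h_k\ge1$ cutsets for $v$. If each edge lies in only
finitely many $H_k$ and $\liminf_k|H_k|/h_k^2<\infty$, then the component of
$v$ is recurrent.
\end{lemma}

\begin{proof}
Suppose that it is transient. By T.~Lyons' criterion
(\cite{Lyons}, \cite[Theorem~2.11]{LP}), there is an antisymmetric function
$f$ on oriented edges with $\sum_{y\sim x}f(x,y)=\1\{x=v\}$ for all $x$ and
$\sum_ef(e)^2<\infty$. Summing over $x\in S$ shows that
$\sum_{e\in\partial S}|f(e)|\ge1$ for every cutset for $v$. Hence
\[
  h_k^2\le\Big(\sum_{e\in H_k}|f(e)|\Big)^2\le|H_k|\sum_{e\in H_k}f(e)^2 .
\]
The last sum tends to zero by dominated convergence, so
$|H_k|/h_k^2\to\infty$, a contradiction.
\end{proof}

\subsection{Dimension one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Choose $m$ with $\P(X_0\le m)>0$. By Birkhoff's theorem, there are almost
surely integers $a_k\to-\infty$ and $b_k\to\infty$ with
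$X_{a_k},X_{b_k}\le m$. The set $H_k=\partial(V\cap(a_k,b_k])$ has at most
$2m$ elements. Any given vertex or edge is contained in $(a_k,b_k]$ for all
large $k$. So Lemma~\ref{lem:cut} applies to every vertex, with $h_k=1$, after
discarding finitely many $k$.
\end{proof}

\subsection{Dimension two}

We first put (i) and (ii) into the form in which we use them. Set
$\eps=\min\{-\xi,-\mu-2\}>0$, and let $W(\ell,r)$ be the event that an edge
longer than $r$ has at least one endpoint in $Q_\ell$. There are constants
$C_0,r_0$ such that, for all $r\ge r_0$,
\begin{align}
  \P\big(A_{5r}(0)\cap A_{5r}(z)\big)&\le\P(A_{5r})^2+C_0r^{-\eps}
  &&\text{for all local $A$ and $z\in\Z^2$, $|z|>10r$,}\label{eq:mix}\\
  \P\big(W(\ell,r)\big)&\le C_0(\ell/r)^2r^{-\eps}
  &&\text{for all $\ell\ge r$.}\label{eq:long}
\end{align}
The bound \eqref{eq:mix} is (i) with constants that do not depend on $A$. To
obtain them, apply (i) to a local event which, at each side length, attains at
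least half the supremum of the covariances in (i) over all local events. For
\eqref{eq:long}, note that an edge with an endpoint in $Q_\ell$ and length in
$(2^jr,2^{j+1}r]$ causes $L(5\cdot2^j\ell,2^jr)$. By (ii) this event has
probability at most $25C_L\ell^2r^\mu2^{j(2+\mu)}$, and we sum over $j\ge0$.

For integers $n,r\ge1$ and $z\in\Z^2$, define
\[
  F_z(n,r)=\left\{
  \begin{array}{c}
    \text{some path with at most $n$ edges has all its vertices in $Q_{5r}(z)$}\\
    \text{and has endpoints more than $r$ apart}
  \end{array}\right\},
\]
and put $p(n,r)=\P(F_0(n,r))$. The event $F_z(n,r)$ depends only on the graph
inside $Q_{5r}(z)$. We detect it as follows.
\begin{itemize}
\item[$(\ast)$] Suppose that a path with at most $n$ edges starts at
$x\in Q_r(z)$ and leaves the disc $\{y:|y-x|\le r\}$, and that its first exit
is along an edge of length at most $r$. Then $F_z(n,r)$ occurs.
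\end{itemize}
Indeed, the path stopped at its first vertex outside the disc stays within
distance $2r$ of $x$, and hence in $Q_{5r}(z)$.

\begin{lemma}\label{lem:recursion}
There is a constant $C$ such that, for all integers $m,n\ge1$ and $r\ge r_0$,
\[
  p\big(mn,(m+12)r\big)\le Cm^4\big(p(n,r)^2+r^{-\eps}\big).
\]
\end{lemma}

\begin{proof}
Put $R=(m+12)r$, and suppose that $F_0(mn,R)$ occurs but $W(5R,r)$ does not.
Take a path witnessing $F_0(mn,R)$, from $a$ to $b$ say. All its edges have
length at most $r$. Cut it into at most $m$ consecutive pieces with at most
$n$ edges each, and call a piece \emph{fast} if its endpoints are more than
$r$ apart. Since $|a-b|>mr$, there is a fast piece.

Let $x$ be the start of the first fast piece and $x'$ the end of the last one;
the two pieces may coincide. No piece before $x$ or after $x'$ is fast, so
$|a-x|+|x'-b|\le mr$, and therefore
\[
  |x-x'|>R-mr=12r .
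\]
The boxes $Q_r(z)$, $z\in r\Z^2$, tile the plane. Let $z$ and $z'$ be the
centres of the tiles containing $x$ and $x'$, so that
$|z-z'|>12r-\sqrt2\,r>10r$. Apply $(\ast)$ to the first fast piece, and to the
last fast piece run backwards. It shows that $F_z(n,r)$ and $F_{z'}(n,r)$ both
occur.

As $5R/r\le65m$, at most $(66m)^2$ tiles meet $Q_{5R}$. A union bound over
$z,z'$, together with stationarity, \eqref{eq:mix} and \eqref{eq:long}, gives
\[
  p(mn,R)\le(66m)^4\big(p(n,r)^2+C_0r^{-\eps}\big)+C_0(65m)^2r^{-\eps}.
  \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:balls}
There are deterministic integers $n_k,r_k\to\infty$ with
$\sup_kr_k/n_k<\infty$ such that, almost surely, every vertex $v$ satisfies
$B(v,n_k)\subset Q_{3r_k}$ for all large $k$.
\end{proposition}

\begin{proof}
Starting from $n_1=1$ and an integer $r_1\ge r_0$, set
\[
  n_{k+1}=k^2n_k,\qquad r_{k+1}=(k^2+12)r_k,\qquad p_k=p(n_k,r_k).
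\]
Then $r_k/n_k\le r_1\prod_{j\ge1}(1+12/j^2)<\infty$. Let $c=2^{-9}/C$, with
$C$ from Lemma~\ref{lem:recursion}. We have
$p_1\le\P(W(5r_1,r_1))\le25C_0r_1^{-\eps}$ and $r_k\ge13^{k-1}r_1$. So we can
fix $r_1$ large enough that
\begin{equation}\label{eq:start}
  p_1\le c\qquad\text{and}\qquad
  r_k^{-\eps}\le c^2k^{-16}\quad\text{for all }k\ge1 .
\end{equation}
Then $p_k\le ck^{-8}$ for all $k$. Indeed, if this holds for $k$, then
Lemma~\ref{lem:recursion} with $m=k^2$ gives
\[
  p_{k+1}\le Ck^8\cdot2c^2k^{-16}=c\,(2k)^{-8}\le c\,(k+1)^{-8}.
\]

By \eqref{eq:long} and \eqref{eq:start}, the probabilities of $W(3r_k,r_k)$
are summable too. By Borel--Cantelli, almost surely neither $F_0(n_k,r_k)$ nor
$W(3r_k,r_k)$ occurs for large $k$. Given $v$, take any such $k$ with
$v\in Q_{r_k}$. The disc of radius $r_k$ about $v$ lies in $Q_{3r_k}$, so all
edges leaving it have length at most $r_k$. By $(\ast)$, no path from $v$ with
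at most $n_k$ edges leaves this disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $n_k,r_k$ from Proposition~\ref{prop:balls}. By stationarity,
$\E[M(Q_{3r_k})]\le\E[M(Q_{4r_k})]=16\theta_Mr_k^2=O(n_k^2)$. Fatou's lemma
therefore gives
\begin{equation}\label{eq:fatou}
  \liminf_{k\to\infty}M(Q_{3r_k})/n_k^2<\infty\qquad\text{almost surely.}
\end{equation}
Fix a realisation satisfying \eqref{eq:fatou} and the conclusion of the
proposition. For $v\in V$, let
\[
  H_k=\bigcup_{n_k/2\le j\le n_k}\partial B(v,j).
\]
An edge of $\partial B(v,j)$ joins vertices at graph distances $j$ and $j+1$
from $v$. Thus $H_k$ is a disjoint union of at least $n_k/2$ cutsets for $v$,
and each edge lies in only finitely many $H_k$. Every edge of $H_k$ has an
endpoint in $B(v,n_k)$, so $|H_k|\le M(Q_{3r_k})$ for large $k$. By
\eqref{eq:fatou} and Lemma~\ref{lem:cut}, the component of $v$ is recurrent.
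\end{proof}

\begin{remark}
The rate in \eqref{eq:mix} and \eqref{eq:long} was used only to arrange
\eqref{eq:start}. Since $\log r_k\ge k$ when $r_1\ge3$, the proof is unchanged
if $r^{-\eps}$ is replaced in these two bounds by any function that is
$o((\log r)^{-16})$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
Below, $K$ is a model-dependent constant that may change from line to line.
Expected edge counts are computed by Mecke's formula, or by summing over sites
in the lattice case.

The model is stationary, and its restrictions to disjoint boxes are
independent. This gives ergodicity and (i). For $0<b\le1$, both the integral
of $\rho(b|x|^d)$ over $\R^d$ and its sum over $\Z^d\setminus\{0\}$ are at
most $K/b$. As $g(s,t)\ge(s\wedge t)^{\alpha+\gamma}$ and $\alpha+\gamma<1$,
we get $\E[M([0,1)^d)]\le K\iint g^{-1}<\infty$. This gives local finiteness
and (iii).

For long edges we truncate the marks, as in \cite[Lemma~2]{Lue}. The three
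conditions on the parameters say exactly that we can choose $\sigma$ with
\[
  \max\{0,\ \gamma\delta-1,\ (\alpha+\gamma)\delta-2\}<\sigma<\delta-2 .
\]
The lower bound ensures that
\[
  \int_0^1\!\!\int_0^1(s\wedge t)^\sigma g(s,t)^{-\delta}\,ds\,dt
  =2\int_0^1t^{-\alpha\delta}\int_0^ts^{\sigma-\gamma\delta}\,ds\,dt<\infty .
\]
Let $\ell,r\ge1$ and $\tau\in(0,1]$. If $L(\ell,r)$ occurs, then $Q_\ell$
contains a vertex of mark at most $\tau$, or an edge longer than $r$ whose
endpoints both have marks above $\tau$. Taking first moments and using
$\1\{s\wedge t>\tau\}\le\tau^{-\sigma}(s\wedge t)^\sigma$, we obtain
\[
  \P(L(\ell,r))
  \le K\ell^d\Big(\tau+r^{-d(\delta-1)}
       \iint_{s\wedge t>\tau}g(s,t)^{-\delta}\,ds\,dt\Big)
  \le K\ell^d\big(\tau+r^{-d(\delta-1)}\tau^{-\sigma}\big).
\]
Choose $\tau=r^\mu$ with $\mu=-d(\delta-1)/(1+\sigma)<-d$. Then
$\P(L(\ell,r))\le K\ell^dr^\mu$.

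For $d=2$ this is (ii), and Theorem~\ref{thm:two} applies. For $d=1$, an edge
counted by $X_0$ with length in $(2^j,2^{j+1}]$ causes $L(2^{j+3},2^j)$, and
these events have summable probabilities. So $X_0<\infty$ almost surely, by
Borel--Cantelli and local finiteness, and Theorem~\ref{thm:one} applies.
Joining consecutive vertices raises $X_0$ by at most one and preserves the
other hypotheses of that theorem.
\end{proof}

\end{document}
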